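\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Lb}{\overline L}

\begin{document}

\title[Stable maps from folded disks]
{Stable maps on surgered $3$-manifolds from folded disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the result of an integral surgery on a link $L\subset S^3$.
Kalm\'ar and Stipsicz found a stable map of $M$ to the plane whose
singularities and fibers are controlled by a diagram of $L$. We give a
short proof of their theorem. Each surgery solid torus is mapped to the
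plane through its meridian disk, which is allowed to fold and to branch.
The link is never moved, and no cusp has to be eliminated.
\end{abstract}

\maketitle

\section{Introduction}

A surgery diagram describes a $3$-manifold by a picture in the plane, so
it is natural to ask for a stable map to the plane which is not much more
complicated than this picture. Such a map cannot be too simple: by
\cite{CT, Gr} the Gromov norm of the manifold gives a lower bound for its
number of crossings.

Kalm\'ar and Stipsicz \cite{KS} constructed a map with upper bounds on
the crossings, the singular set and the fibers at the same time. Using
branched shadows, Ishikawa and Koda \cite{IK} later obtained maps with no
cusps and fewer non-simple singularities, and Kato \cite{Ka1, Ka2} gave
constructions starting from closed braids. These later statements do not
include the bounds (5)--(7) below. The aim of this note is to prove the
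whole theorem of \cite{KS} in a more direct way.

We first fix the terminology; see \cite{KLP, Le85} for the standard facts
recalled here. Let $M$ be a closed orientable $3$-manifold. A smooth map
$F\co M\to\R^2$ is stable if and only if it satisfies the following
\emph{stability criterion}. Near each singular point it takes $(s,u,z)$,
in suitable coordinates, to
\[
(s,\,u^2+z^2),\qquad (s,\,u^2-z^2)\qquad\text{or}\qquad (s,\,u^3-su+z^2)
\]
(a \emph{definite fold}, an \emph{indefinite fold} or a \emph{cusp}); the
images of the fold curves meet only in transverse double points; and a
cusp shares its image with no other singular point.

\begin{defn}
The \emph{Stein factorization} $W_F$ is the quotient of $M$ in which every
connected component of every fiber of $F$ is collapsed to a point.
\end{defn}

For stable $F$ the space $W_F$ is a finite $2$-complex, and
$\pi_1(M)\to\pi_1(W_F)$ is onto. A point of $W_F$ containing exactly one
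singular point has type \textsc{(a)}, \textsc{(b)} or \textsc{(c)}
according as this is a definite fold, an indefinite fold or a cusp. A
point of $W_F$ containing two singular points is a \emph{non-simple
singularity}. It has type \textsc{(d)} if the fiber component is a chain
of three circles, and type \textsc{(e)} otherwise. The double points of
the fold images which do not come from non-simple singularities are the
\emph{simple crossings}.

Let $\Lb\subset\R^2$ be a diagram of a non-empty link
$L\subset\R^3\subset S^3$, and let $v$ be a direction in the plane. We use
coordinates $(x,y)$ in which $v$ points upward. As in \cite{KS}, assume
that $x$ is a Morse function on $L$, and call its critical points
\emph{tangencies}. Assume also that the upward half line from each
tangency contains no crossing and, apart from its initial point, is
transverse to $\Lb$. In particular the tangencies have distinct
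$x$-coordinates. Let $\ell=\ell(\Lb,v)$ be the largest number of transverse
intersections with $\Lb$ on such a half line. We write $n={\rm n}(L)$,
$c={\rm cr}(\Lb)$ and $t={\rm t}_v(\Lb)$ for the numbers of components,
crossings and tangencies.

\begin{thm}[{\cite[Theorem~1.2]{KS}}]\label{main}
If $M$ is the result of an integral surgery on $L$, then there is a stable
map $F\co M\to\R^2$ with the following properties.
\begin{enumerate}[\rm (1)]
\item $W_F$ has the homotopy type of a bouquet of $n$ two-spheres.
\item $F$ has exactly $t$ cusps.
\item $F$ has exactly $c+\frac32t-n$ non-simple singularities, all of type
{\rm\textsc{(d)}}.
\item Exactly $c+\frac12t-n$ of them are not joined to a cusp by an arc of
type {\rm\textsc{(b)}}.
\item $F$ has at most $8c+6\ell t+t^2$ simple crossings.
\item The singular set of $F$ has at most $n+\frac32t+1$ components.
\item Every fiber of $F$ has at most $t+3$ components.
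\item Let $N_L$ be the tubular neighborhood of $L$ which is reglued in the
surgery. Some link in $S^3-N_L$, isotopic to $L$ in $S^3$, consists of
indefinite fold points and is mapped by $F$ onto $\Lb$.
\end{enumerate}
\end{thm}

Our construction first gives a map with fewer singularities.

\begin{thm}\label{fold}
For $M$ as above there is a stable map $M\to\R^2$ without cusps which
satisfies {\rm (1), (7)} and {\rm (8)}. It has exactly $c$ non-simple
singularities, all of type {\rm\textsc{(d)}}, at most
$8c+6\ell t+t^2-t$ simple crossings, and a singular set with at most
$t+2n+1$ components.
\end{thm}

The exact numbers in (2)--(4) are then reached by inserting $t/2$
swallowtails, all from one local model.

In \cite{KS} a map on $S^3$ is deformed in six steps, until a copy of $L$
consists of definite folds and each of its components has embedded image.
A surgery torus $D^2\times S^1$ can then be projected onto a planar disk.
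The deformations move and eliminate cusps by the method of \cite{Le65},
and three lemmas are needed to follow the isotopy class of the link
through them. We perform the surgery at once, and map $D^2\times S^1$
through a map $D^2\to\R^2$ with one fold circle and some branch points.
The global part of the problem thus becomes a cut and paste construction
in the plane. Two explicit local formulas then make the map stable.

\begin{rem}
We use no result of \cite{KS}, but we take two ideas from it. Our Step~1
is the first step of that paper. Raising arcs in the direction $v$, which
gives the estimate (5) its shape, appears there in Step~4. The
$2$-complex in our Step~3 is Turaev's shadow of a surgery diagram
\cite{Tu}; the relation between shadows and Stein factorizations is due to
\cite{CT}, see also \cite{IK}. Lemma~\ref{branch} and the standard case of
Lemma~\ref{folds} give formulas for pieces familiar from Saeki's work on
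graph manifolds \cite{Sa}. Swallowtails are a standard move of Cerf theory
\cite{Ce}, and branched extensions of plane curves are a classical
subject, see \cite{Ma}.
\end{rem}

\section{Preliminaries}

This section contains three local models and a lemma on plane curves. A
\emph{branch point} of a map between surfaces is an interior point near
which the map has the form $z\mapsto z^2$. Let $\Delta\subset\C$ be the
closed unit disk, and let $S^1=\R/2\pi\Z$.

\begin{lem}[Resolving branch points]\label{branch}
The map $\Delta\times S^1\to\Delta$, $(z,\theta)\mapsto z^2$, can be changed
away from the boundary to a map $f$ whose singular set is one circle of
indefinite folds, on which $f$ is injective. The fibers of $f$ have at
most two components, and $\chi(W_f)=1$.
\end{lem}

\begin{proof}
Let $\rho\co[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to
$0$ near $1$. For small $\varepsilon>0$ put
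\[
f(z,\theta)=z^2+\varepsilon\rho(|z|)e^{i\theta}.
\]
This map is regular where $z\ne0$. At $(0,\theta)$ the kernel of $df$ is
the $z$-plane and its image is spanned by $ie^{i\theta}$. The quadratic
part of $f$ on the kernel, normal to the image, is
$\operatorname{Re}(e^{-i\theta}z^2)$. It is non-degenerate and indefinite,
so this point is an indefinite fold.

The fiber over a point $w$ with $|w|\le2\varepsilon$ is homeomorphic to the
Cassini curve $|z^2-w|=\varepsilon$. This curve is connected for
$|w|\le\varepsilon$ and consists of two circles otherwise. Over
$\varepsilon<|w|\le1$ the map $f$ is a fiber bundle. So $W_f$ is the union
of a closed disk and a double cover of a half-open annulus, and
$\chi(W_f)=1$.
\end{proof}

Next we treat the map $(s,u,\theta)\mapsto(s,u^2)$. By \emph{data} we mean
smooth functions $\psi\co S^1\times\R\to[0,\infty)$ and
$a,u_0\co S^1\to\R$ such that $\psi(s,u)=u^2$ for large $|u|$ and
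\begin{equation}\label{data}
a(s)>\psi(s,u_0(s))\quad\text{for all }s.
\end{equation}
The \emph{standard data} are $\psi=u^2$, $a=1$, $u_0=0$. Only these are
needed for Theorem~\ref{fold}.

\begin{lem}[Resolving folds]\label{folds}
For any data there is a smooth map
\[
f\co S^1\times\R\times S^1\to S^1\times[0,\infty),\qquad
f(s,u,\theta)=(s,h(s,u,\theta)),
\]
with $h=u^2$ for large $|u|$ and with the following properties.
\begin{enumerate}[\rm (1)]
\item The singular set has two parts. The circle
$\{\theta=0,\ u=u_0(s)\}$ consists of indefinite folds and is mapped onto
the graph of $a$. Near the other part, $\{\theta=\pi,\ \del_u\psi=0\}$,
there are coordinates $(s,u,z)$ in which $h=\psi(s,u)+z^2$.
\item The fiber over $(s,a(s))$ consists of two copies of
$\{u:\psi(s,u)\le a(s)\}$, glued together at $u_0(s)$ and at the points
where $\psi(s,u)=a(s)$.
\item If $f$ satisfies the stability criterion, then $\chi(W_f)=0$, and the
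number of components of a fiber over $(s,w)$ is at most the number of
critical points of $h(s,\cdot,\cdot)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $R>\max|u_0|$ such that $R^2>\max a$ and $\psi=u^2$ for
$|u|\ge R-1$. By \eqref{data} and compactness, for large $\lambda>0$ the
function $P=a(s)+\lambda(u-u_0(s))^2$ is greater than $\psi$ on
$\{|u|\le R\}$. On this set put
\[
h=\psi\sin^2\tfrac\theta2+P\cos^2\tfrac\theta2 .
\]
At $|u|=R$ we have $h\ge R^2$ and $u\,\del_uh>0$. Extend $h$ to all $u$ so
that $u\,\del_uh>0$ for $|u|\ge R$ and $h=u^2$ far out.

For $|u|\le R$ we have $\del_\theta h=-\frac12(P-\psi)\sin\theta$, so
singular points occur only at $\theta=0$ and $\theta=\pi$. Near $\theta=0$
we can write $h=P-z^2$ with $z=\sqrt{P-\psi}\,\sin\frac\theta2$, and near
$\theta=\pi$ we can write $h=\psi+z^2$ with
$z=\sqrt{P-\psi}\,\cos\frac\theta2$. This proves (1).

The fiber in (2) lies in $\{|u|<R\}$. For fixed $s$ and $u$, the function
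$h$ increases strictly from $\psi$ to $P$ along each half of the
$\theta$-circle. Since $P\ge a$, with equality only at $u=u_0$, we get (2).

For fixed $s$, the components of the level sets of the proper function $h$
on $\R\times S^1$ form a tree, because every circle separates the annulus.
Away from the finitely many $s$ at which a cusp or a crossing occurs,
these trees form a bundle. Hence $\chi(W_f)=\chi(S^1)=0$. Finally, the
level sets are empty for $w<0$, and as $w$ grows each critical point adds
at most one component.
\end{proof}

The next lemma serves only to adjust the numbers in Theorem~\ref{main}.

\begin{lem}[Inserting swallowtails]\label{swallow}
Let $k\in\{2,3\}$, and suppose that the data are standard over an open arc
$J\subset S^1$. They can be changed over a compact part of $J$ so that,
over $J$, the map $f$ of Lemma~\ref{folds} satisfies the stability
criterion and
\begin{enumerate}[\rm (1)]
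\item each of the two parts of the singular set is still a single arc, and
there are at most four singular points for each $s$,
\item there are two cusps and $k-1$ simple crossings,
\item there are $k$ non-simple singularities, all of type
{\rm\textsc{(d)}}, and exactly two of them are joined to a cusp by an arc
of type {\rm\textsc{(b)}}.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $J$ with $\R$. Take an even, compactly supported function
$\beta\ge0$ such that $\beta''+2$ has exactly two zeros $\pm r_0$, both
simple; for example, cut off $2e^{-r^2}$ far from the origin. Put
\[
\psi(s,u)=u^2+\rho(s)\beta(u+s),
\]
where $\rho\co\R\to[0,1]$ has compact support and equals $1$ on a long
interval. Since $\del_u\psi=0$ forces $2|u|\le\max|\beta'|$, the cutoff
$\rho$ has no effect near this set. Writing $r=u+s$, we find that
$\{\del_u\psi=0\}$ is the connected curve
\[
u=-\tfrac12\beta'(r),\qquad s=r+\tfrac12\beta'(r)\qquad(r\in\R),
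\]
along which $\del_u^2\psi=2+\beta''(r)=2\,ds/dr$. At $r=\pm r_0$ we have
$\del_u^3\psi\ne0$ and $\del_s\del_u\psi=-2\ne0$, so these two points give
cusps of $f$. With $s_0=s(-r_0)>0$, they divide the curve into an arc of
minima of $\psi(s,\cdot)$ over $s<s_0$, an arc of maxima over $|s|<s_0$,
and an arc of minima over $s>-s_0$. The minima give definite folds and
the maxima give indefinite folds.

Denote the three critical values by $\mu_1(s)$, $b(s)$, $\mu_2(s)$, in this
order. The derivative of a critical value is
$\del_s\psi=\beta'(r)=-2u$. The first minimum has smaller $u$ than the
second, so $(\mu_1-\mu_2)'>0$. By symmetry $\mu_1(0)=\mu_2(0)$. Thus the
graphs of $\mu_1$ and $\mu_2$ cross exactly once, $b$ is above both of
them on $(-s_0,s_0)$, and $\mu_2<\mu_1$ on $(0,s_0]$.

Now choose $a$, equal to $1$ for large $|s|$, as follows. For $s\le0$ it
is greater than all the critical values. Over $(0,s_0)$ its graph crosses
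that of $b$ transversally $k$ times while staying above $\mu_1$. If $k=3$,
it then crosses the graph of $\mu_1$ once, transversally, before $s$
reaches $s_0$. It has no other points in common with the three graphs or
their endpoints. In particular $a>\mu_2$. Let $u_0$ follow the first arc of
minima for $s\le-s_0/2$ and the second for $s\ge0$. In the remaining
interval let it stay between the two minima, where $\psi\le b<a$. Then
\eqref{data} holds, and so do the stability criterion and (1).

When $a(s)=b(s)$, the set $\{u:\psi(s,u)\le a(s)\}$ is an interval. By
Lemma~\ref{folds}(2) the fiber consists of two copies of it, glued at both
ends and at two interior points, namely the maximum and $u_0(s)$. This is
a chain of three circles. The only arcs of type \textsc{(b)} which end at a
cusp lie over the graph of $b$, and they lead to the first and to the last
of these $k$ singularities. The remaining $k-1$ crossings involve a
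definite fold, so they are simple.
\end{proof}

Finally, fix a horizontal line in the plane. For $i\in\Z/k$ take the graph
of a function on an interval $[x_i,x_i']$, and suppose that these graphs
are smooth arcs below the line, that the $2k$ numbers $x_i,x_i'$ are
distinct, and that $x_i<x_{i+1}'$. A \emph{hanging loop of order $k$} is the
closed curve which, for each $i$ in turn, descends vertically from the line
at $x_i'$, runs leftward along the $i$th graph, rises vertically to the
line at $x_i$, and runs rightward along the line to $x_{i+1}'$.

\begin{lem}[Filling loops]\label{loop}
A hanging loop of order $k$ extends to a continuous map of a disk which is
locally injective except at $k-1$ branch points, and which lies to the
right of the loop near the boundary. No point above the line is covered,
and almost every point is covered at most $k$ times. The branch values can
be taken distinct, arbitrarily close to the line, and off any finite set
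of vertical lines.
\end{lem}

\begin{proof}
For $k=1$ take the region between the graph and the line. If $k>1$, choose
an $x_i$ which is not the smallest one. The loop has points on both sides
of the vertical line $x=x_i$, so one of its horizontal segments crosses
this line. That segment overlaps the one starting at $x_i$. Cut the two
segments at a common interior point $q$ and reconnect them the other way,
respecting the direction. The loop splits into two hanging loops whose
orders add up to $k$. Fill both of them by induction.

Near $q$ each of the two disks is a half disk below the line. Slit both
along the same short vertical segment starting at $q$, and glue the left
edge of each slit to the right edge of the other. Two disks have been
glued along a boundary arc, so the result is a disk. Its boundary is the
original loop, and it has one new branch point, at the lower end of the
slit. Off the slit the numbers of preimages add up. The last assertion
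holds since $q$ can vary in an interval and the slit can be arbitrarily
short.
\end{proof}

\section{Proof of the results}

\subsection{Construction of a map without cusps}

\begin{proof}[Proof of Theorem~\ref{fold}]
Put $m=t/2$. Every component has at least two tangencies, so $m\ge n$.
Orient $L$. The tangencies cut $\Lb$ into $m$ rightward and $m$ leftward
arcs. Call a tangency \emph{good} if near it the rightward arc is above the
leftward one, and \emph{bad} otherwise. Reversing the orientation exchanges
the two kinds, so we may assume that at most $m$ tangencies are bad. The
construction has three steps.

\subsection*{Step 1}
We define the map on the complement of the link. Let $f_0\co S^3\to\R^2$ be
the orthogonal projection of a round sphere in $\R^4$. Its singular set is
a circle $C$ of definite folds. Over the open disk $U$ bounded by $f_0(C)$
it is the projection $U\times S^1\to U$. We take $U$ large enough to
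contain all the plane figures below, and place $L$ in the product of $U$
and an arc of $S^1$ so that its diagram is $\Lb$.

Let $\nu$ be the left unit normal of $\Lb$. For small $\delta>0$ the map
\[
e\co L\times[-1,1]\to\R^2,\qquad e(s,u)=f_0(s)+\delta u\,\nu(s),
\]
is an immersion covering no point more than twice, and $L$ has a tubular
neighborhood $L\times[-1,1]^2$ on which $f_0(s,u,z)=e(s,u)$. Let
$\varphi\co[-1,1]^2\to[-1,1]$ be a Morse function which equals $u$ near the
boundary and has just two critical points: a saddle $\sigma$ of value $0$,
and a maximum of value $\frac12$ at the origin. (Its graph is a slope with
one hill.) The level set $\varphi^{-1}(w)$ consists of an arc from $(w,-1)$
to $(w,1)$, together with a loop attached at $\sigma$ if $w=0$, a separate
circle if $0<w<\frac12$, and the origin if $w=\frac12$. Define
\[
f_1(s,u,z)=e(s,\varphi(u,z))
\]
on the tubular neighborhood, and $f_1=f_0$ elsewhere. Then
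$L\times\{\sigma\}$ consists of indefinite folds and is mapped onto $\Lb$.

Over each point of $U$ the fiber of $f_1$ has one \emph{main component}. It
is the old circle in which at most two disjoint arcs have been replaced by
level arcs of $\varphi$, with their loops. So it is a circle over $U-\Lb$,
a figure eight over an ordinary point of $\Lb$, and a chain of three
circles over a crossing. The other components are the points of $L$ and
the separate level circles, which are meridians of $L$. These circles fill
an open set $L\times(0,\frac12)\times S^1$, with coordinates
$(s,w,\theta)$ in which
\begin{equation}\label{collar}
f_1(s,w,\theta)=e(s,w).
\end{equation}
Tubular neighborhoods are unique up to isotopy, so we may take $N_L$ to be
the one bounded by the tori $w=\frac14$.

\subsection*{Step 2}
This step takes place in the plane. Let $B=L\times[0,1]$. We extend $e|_B$
to a map $g\co D\to\R^2$, where $D$ is a union of $n$ disjoint disks and
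$B$ is a collar of $\del D=L\times\{0\}$.

The curve $\gamma=e(\cdot,1)$ is a close parallel of $\Lb$, with
corresponding arcs and tangencies, and $B$ lies on its right. Fix a line
$y=H$ above $e(B)$, and give the $m$ rightward arcs $\alpha$ of $\gamma$
distinct heights $H_\alpha>H$. Let $Q_\alpha$ be the union of the vertical
segments from $\alpha$ up to the line $y=H_\alpha$. Attach a copy of each
$Q_\alpha$ to $B$ along $\alpha$. We get a union $A$ of $n$ annuli mapped to
the plane. Its new boundary $\Gamma_0$ is $\gamma$ with every $\alpha$
replaced by the other three sides of $Q_\alpha$.

Flattening the part of $\Gamma_0$ above $y=H$ onto this line turns each
component into a hanging loop. Fill these loops by Lemma~\ref{loop}, with
all branch values distinct, above $e(B)$ and off $\Gamma_0$. Then attach
new copies of the rectangles $Q_\alpha\cap\{y\ge H\}$ along the horizontal
segments. We get a union $E$ of $n$ disks with boundary $\Gamma_0$ and with
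$m-n$ branch points.

Both $A$ and $E$ lie on the right of $\Gamma_0$. Let $K$ be a very thin,
locally embedded collar on the left of $\Gamma_0$ whose other boundary
$\Gamma$ is smoothly immersed. Thus $\Gamma$ passes around each non-smooth
point of $\Gamma_0$ in a small embedded arc, and is a close parallel of
$\Gamma_0$ elsewhere. Using two copies of $K$, put
\[
D=(A\cup_{\Gamma_0}K)\cup_\Gamma(K\cup_{\Gamma_0}E).
\]
This is a union of $n$ disks, and it comes with a map $g$ to the plane.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.15,>=stealth]
\begin{scope}
\fill[gray!25] plot[domain=0:1.2] ({\x*\x},{\x})
  -- (1.44,2.1) -- (0,2.1) -- cycle;
\draw[->] plot[domain=0:1.2] ({\x*\x},{\x});
\draw[very thick,->] plot[domain=-1.2:0] ({\x*\x},{\x}) -- (0,2.1);
\draw[dashed] plot[domain=-0.87:0.87] ({0.3+1.5*\x*\x},{\x});
\fill (0,0) circle (1.6pt);
\node at (0.55,1.7) {$Q_\alpha$};
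\node at (1.65,1.25) {$\alpha$};
\node at (-0.3,1.8) {$\Gamma_0$};
\node at (1.65,-0.85) {$\Lb$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\fill[gray!25] plot[domain=0:1.2] ({\x*\x},{-\x})
  -- (1.44,2.1) -- (0,2.1) -- cycle;
\draw[->] plot[domain=0:1.2] ({\x*\x},{-\x});
\draw[very thick] plot[domain=0:1.2] ({\x*\x},{\x});
\draw[very thick,->] (0,0) -- (0,2.1);
\draw[dashed] plot[domain=-1.5:1.5] ({-0.35+0.78*\x*\x},{\x});
\fill (0,0) circle (1.6pt);
\node at (0.85,0) {$Q_\alpha$};
\node at (1.65,-1.15) {$\alpha$};
\node at (-0.3,1.8) {$\Gamma_0$};
\node at (1.65,1.55) {$\Lb$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{{\bf A good tangency (left) and a bad one (right).} The band $B$
lies between $\gamma$ and the dashed curve $\Lb$. The pictures show minima
of $x$; for maxima, reflect them and reverse the arrows.}
\label{fig}
\end{figure}

The map $g$ folds along $\Gamma$. Along the other seams the two adjacent
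pieces lie on opposite sides, so $g$ is a local homeomorphism there, except
possibly at the tangencies of $\gamma$ in $A\cup K$. Around such a point
three embedded sectors, belonging to $B$, $Q_\alpha$ and $K$, are glued
cyclically. Their angles are $\pi,0,\pi$ at a good tangency and
$\pi,\pi,2\pi$ at a bad one, see Figure~\ref{fig}. Hence $g$ is a local
homeomorphism at a good tangency and has a branch point at a bad one.
Altogether $g$ has at most $m+(m-n)=t-n$ branch points. Their images are
distinct and do not lie on $\Lb\cup\Gamma$.

For each component of $\Gamma$ let $j\co S^1\times[0,\infty)\to\R^2$ be an
immersion which parametrizes a still thinner half-open collar of it in $K$
by parallel curves. We give $D$ the smooth structure in which $g$ has the
form $z^2$ near the branch points, equals $j(s,u^2)$ on a neighborhood
$S^1\times\R$ of each fold circle, and is a local diffeomorphism elsewhere.

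We need two estimates. Let $d_1$ be the number of points of
$\Lb\cap\Gamma$ and $d_2$ the number of double points of $\Gamma$. For
small $\delta$, the multiple points of $\Lb\cup\Gamma_0$ are transverse
double points of smooth arcs. As $K$ is thin, $\Lb\cup\Gamma$ has the
corresponding double points and complementary regions. Apart from the
crossings of $\Lb$, the double points are the following.
\begin{itemize}
\item Near a crossing of $\Lb$, each of the two strands has at most one
parallel strand in $\Gamma_0$. This adds at most $2$ to $d_1$ and at most
$1$ to $d_2$.
\item The half lines from the tangencies cross $\Lb$ at most $\ell t$
times. Near such a point a vertical side of $\Gamma_0$ crosses a strand of
$\Lb$ and possibly its parallel. This adds $1$ to $d_1$ and at most $1$ to
$d_2$.
\item Near its own tangency, a vertical side crosses $\Lb$ once if the
tangency is bad, and not at all if it is good. In total this adds at most
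$m$ to $d_1$.
\item If $H_\alpha<H_{\alpha'}$, then the two vertical sides of
$Q_{\alpha'}$ may cross the top of $Q_\alpha$. In total this adds at most
$m(m-1)$ to $d_2$.
\end{itemize}
So $d_1\le2c+\ell t+m$ and $d_2\le c+\ell t+m(m-1)$, which gives
\begin{equation}\label{cross}
2d_1+4d_2\le 8c+6\ell t+t^2-t.
\end{equation}

Secondly, counting branch points and fold points twice, we have
\begin{equation}\label{mult}
\#\bigl(g^{-1}(p)\cap\operatorname{int}D\bigr)\le t+2
\qquad\text{for all }p\in\R^2.
\end{equation}
Indeed, by moving $p$ slightly, to the side covered by the folds if
$p\in\Gamma$, we can avoid $\Lb\cup\Gamma$ and the branch values without
decreasing the count. On each region of the complement of these sets the
count is constant, and each region contains an open set missing the image
of $K$. Almost every point of this open set is covered at most twice by
$B$, at most $m$ times by the pieces $Q_\alpha$, and at most $m$ times by
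$E$.

\subsection*{Step 3}
Now we perform the surgery. Let $D'=D-(L\times[0,\frac14))$. Glue the solid
tori $D'\times S^1$ to $S^3-\operatorname{int}N_L$ by identifying, near
$w=\frac14$ and over the $i$th component of $L$,
\[
(s,w,\theta)\in B\times S^1\qquad\text{with}\qquad
(s,w,\theta+k_is)\in S^3 .
\]
Here the component is parametrized by $s\in S^1$, and $k_i\in\Z$. As $k_i$
varies, the boundary of the meridian disk runs through all the longitudes.
So a suitable choice of these integers gives $M$.

By \eqref{collar}, the map $f_1$ on $S^3-\operatorname{int}N_L$ and the map
$(p,\theta)\mapsto g(p)$ on $D'\times S^1$ fit together to a smooth map
$G\co M\to\R^2$. Its fiber components are the points of $C$, the main
components, and one circle for each point of $\operatorname{int}D$. Thus
$W_G$ is the closed disk $\overline U$ with the $n$ disks of $D$ attached
along $\Lb$, and $\chi(W_G)=n+1$.

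Modify $G$ by Lemma~\ref{branch} over a small disk around each branch point
of $g$. Over the neighborhood $S^1\times\R$ of each fold circle replace it
by $j\circ f$, where $f$ is given by Lemma~\ref{folds} with the standard
data. Call the resulting map $F$. We check its properties.

\subsubsection*{The singular set}
It consists of $C$, the link $L\times\{\sigma\}$, one circle for each branch
point, and two circles for each component of $\Gamma$. These are at most
$1+n+(t-n)+2n=t+2n+1$ fold circles. The images of $C$ and of the circles at
the branch points are embedded and meet no other singular image. The
remaining images are $\Lb$, $\Gamma$ and a close parallel of $\Gamma$,
which have only transverse double points. So $F$ is stable and has no
cusps. The link $L\times\{\sigma\}$ gives (8).

\subsubsection*{The crossings}
Only a main component can contain two singular points. By Step~1 this
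happens exactly over the $c$ crossings of $\Lb$, and the type is
\textsc{(d)}. The other $2d_1+4d_2$ double points are simple crossings, and
\eqref{cross} is the required bound.

\subsubsection*{The fibers}
The fibers in both local models have at most two components, and they
replace two preimages of $g$, counted as in \eqref{mult}. Adding the main
component, we get at most $t+3$ components. This is (7).

\subsubsection*{The Stein factorization}
To pass from $W_G$ to $W_F$ we replace disks and annuli, along their
boundary circles, by complexes of the same Euler characteristic. Hence
$\chi(W_F)=n+1$. The group $\pi_1(M)$ is normally generated by the
meridians of $L$ on $\del N_L$, and these are collapsed to points in $W_F$.
So the finite $2$-complex $W_F$ is simply connected, and
$H_2(W_F)\cong\Z^n$. The theorems of Hurewicz and Whitehead now give (1).
\end{proof}

\subsection{Adding the cusps}

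\begin{proof}[Proof of Theorem~\ref{main}]
We repeat the construction with other data in Lemma~\ref{folds}. Take a
short arc $J$ of $\Gamma$ above the middle of the top side of the highest
$Q_\alpha$. The strip $j(J\times[0,\infty))$ is embedded, and no point of
$D$ outside $J\times\R$ is mapped into it. Apply Lemma~\ref{swallow} over
$m$ disjoint open subarcs of $J$, with $k=2$ for $n$ of them and with $k=3$
for the other $m-n$. The resulting map is stable, and (1) and (8) hold by
the same arguments as before.

There are $2m=t$ cusps, which is (2). The number of non-simple
singularities is
\[
c+2n+3(m-n)=c+\tfrac32t-n.
\]
All of them have type \textsc{(d)}, and exactly $2m=t$ of them are joined
to a cusp by an arc of type \textsc{(b)}. This proves (3) and (4). We have
added $n+2(m-n)=t-n$ simple crossings, so (5) follows from \eqref{cross}.
The singular set still has at most $t+2n+1$ components, and this implies
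(6) because $n\le t/2$. Finally, a fiber over the strip has at most
$1+4\le t+3$ components by Lemmas~\ref{folds}(3) and~\ref{swallow}(1), and
the earlier estimate applies to all other fibers. This proves (7).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ce} J. Cerf, \emph{La stratification naturelle des espaces de
fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la
pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{CT} F. Costantino and D. Thurston, \emph{$3$-manifolds efficiently
bound $4$-manifolds}, J. Topol. \textbf{1} (2008), 703--745.

\bibitem{Gr} M. Gromov, \emph{Singularities, expanders and topology of
maps. Part 1}, Geom. Funct. Anal. \textbf{19} (2009), 743--841.

\bibitem{IK} M. Ishikawa and Y. Koda, \emph{Stable maps and branched
shadows of $3$-manifolds}, Math. Ann. \textbf{367} (2017), 1819--1863;
arXiv:1403.0596.

\bibitem{KS} B. Kalm\'ar and A. I. Stipsicz, \emph{Maps on $3$-manifolds
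given by surgery}, Pacific J. Math. \textbf{257} (2012), 9--35;
arXiv:1205.5511.

\bibitem{Ka1} G. Kato, \emph{On a construction of stable maps from
$3$-manifolds into surfaces}, arXiv:2508.21337.

\bibitem{Ka2} G. Kato, \emph{Links and singularities of stable maps from
$3$-manifolds to surfaces}, arXiv:2609.09937.

\bibitem{KLP} L. Kushner, H. Levine and P. Porto, \emph{Mapping
three-manifolds into the plane. I}, Bol. Soc. Mat. Mexicana \textbf{29}
(1984), 11--33.

\bibitem{Le65} H. Levine, \emph{Elimination of cusps}, Topology \textbf{3},
suppl.~2 (1965), 263--296.

\bibitem{Le85} H. Levine, \emph{Classifying immersions into $\R^4$ over
stable maps of $3$-manifolds into $\R^2$}, Lecture Notes in Math.
\textbf{1157}, Springer, 1985.

\bibitem{Ma} M. L. Marx, \emph{Extensions of normal immersions of $S^1$
into $R^2$}, Trans. Amer. Math. Soc. \textbf{187} (1974), 309--326.

\bibitem{Sa} O. Saeki, \emph{Simple stable maps of $3$-manifolds into
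surfaces}, Topology \textbf{35} (1996), 671--698.

\bibitem{Tu} V. G. Turaev, \emph{Quantum invariants of knots and
$3$-manifolds}, de Gruyter Stud. Math. \textbf{18}, de Gruyter, 1994.

\end{thebibliography}

\end{document}
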